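\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ed{\mathrm{d}}
\def\R{\mathbb R}
\def\W{\wedge}
\def\<{\langle}
\def\>{\rangle}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cJ{\mathcal J}
\def\cR{\mathcal R}
\def\cZ{\mathcal Z}
\def\fp{\mathfrak p}
\def\fa{\mathfrak a}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ann}{Ann}

\title[The Exact Generality of B\"acklund Transformations]{The Exact Generality of Rank-1 B\"acklund Transformations}
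\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that generic rank-$1$ B\"acklund transformations relating two hyperbolic Monge-Amp\`ere systems depend on exactly $2$ functions of $3$ variables. The best previous estimate, due to Hu, was an upper bound of $6$ functions of $3$ variables. Our count remains valid for all nonholonomic transformations. When holonomic ones are admitted, the exact count is $2$ functions of $4$ variables. Transformations whose three canonical plane fields are bracket generating depend only on constants.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

B\"acklund's classical construction turns one surface of constant negative curvature in Euclidean space into a one-parameter family of such surfaces, at the cost of solving ODEs. His name is now attached to any correspondence of this kind between the solutions of two PDEs.

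A simple instance concerns the wave equation $z_{xy}=0$. Write a solution as $z=u(x)-v(y)$. Apply one contact transformation of the plane to the graph of $u$ and another to the graph of $v$, and subtract the two new functions. Since $z$ determines $u$ and $v$ only up to a common additive constant, this yields a one-parameter family of solutions. The construction involves two arbitrary functions of three variables, one for each contact transformation.

The problem of describing all B\"acklund transformations goes back to B\"acklund and Goursat \cite{Gou25}. The most studied case is that of rank-$1$ transformations relating two hyperbolic Monge-Amp\`ere systems. Clelland \cite{Cle02} attached a $G$-structure to such a transformation and classified the homogeneous ones. Clelland and Ivey studied transformations to the wave equation \cite{CI09} and transformations of sine-Gordon type \cite{CI18}. Anderson and Fels \cite{AF15} showed how to construct B\"acklund transformations by symmetry reduction.

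Hu \cite{Hu20} took up the question: \emph{On how many arbitrary functions does a rank-$1$ B\"acklund transformation depend?} By a computer-assisted calculation of Cartan characters, he proved that the generic ones depend on at most $6$ functions of $3$ variables \cite[Theorem 5.2]{Hu20}. He also found a generic family depending on $1$ function of $2$ variables \cite[Theorem 6.1]{Hu20}. His later papers treat obstructions for Euler-Lagrange systems \cite{HuII} and transformations of rank $2$ \cite{HuR2}. To our knowledge, the gap between his two estimates has not been narrowed since.

Here we close this gap, and we also remove the assumption of genericity. Following \cite{CI09}, call a transformation \emph{holonomic} if the fibers of its two projections span an integrable plane field. Generic transformations are nonholonomic. Our main result, Theorem \ref{main}, is the following.
\begin{quote}
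\emph{Generic rank-$1$ B\"acklund transformations relating two hyperbolic Monge-Amp\`ere systems depend on exactly $2$ functions of $3$ variables, and so do all nonholonomic ones. The class of all rank-$1$ transformations depends on exactly $2$ functions of $4$ variables.}
\end{quote}
In particular, the elementary example above already has the largest possible generality among nonholonomic transformations.

The theorem also shows where arbitrary functions come from. A transformation carries three canonical plane fields. If the iterated brackets of each of them span a space of codimension at most $q$, then only functions of at most $q$ variables occur. For $q=0$, a case that contains B\"acklund's own example, only constants remain. (A finiteness result for a different class is proved in \cite{CI18}.) As a further consequence, a general hyperbolic Monge-Amp\`ere equation has no rank-$1$ B\"acklund transformation to any other. Hu's Corollary 5.3 in \cite{Hu20} excluded the generic transformations only.

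We do not attempt to prolong the structure equations to involution. Section \ref{sec:str} writes them in a form that is symmetric in the three plane fields, and records two identities. Section \ref{sec:gen} linearizes them at the generic point of an arbitrary irreducible family. The use of K\"ahler differentials for this purpose is due to Johnson \cite{Joh69}. The integrability of characteristics \cite{GQS70,Gab81} then locates the characteristic variety, and the two identities bound its multiplicities. Section \ref{sec:ex} gives the matching lower bounds. All calculations can be checked by hand.

\section{Definitions and Notations}

Everything below is local. Objects may be taken smooth throughout, or real analytic throughout.

\subsection{B\"acklund Transformations as Splittings {\rm(cf.\ \cite{Cle02,CI09})}}

A hyperbolic Monge-Amp\`ere system on a $5$-manifold is determined by its two characteristic plane fields, whose sum is a contact distribution. By a \emph{rank-$1$ B\"acklund transformation} we mean a nontrivial one relating two such systems, as characterized in \cite[Proposition 4.1]{Hu20}. These are the transformations called \emph{normal} in \cite{CI09}.

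Such a transformation lives on a $6$-manifold $N$ with two submersions $\pi_1,\pi_2$ to the Monge-Amp\`ere systems. Clelland showed that there is a canonical splitting
\begin{equation}\label{split}
TN=D_1\oplus D_2\oplus L_1\oplus L_2 .
\end{equation}
Here $L_a=\ker \ed\pi_a$ has rank $1$, and $D_i$ is a plane field that each $\pi_a$ maps onto a characteristic plane field. We call $D_1,D_2,L_1,L_2$ the four \emph{summands}, and we put
\[
D_3=L_1\oplus L_2 .
\]

Consider any splitting \eqref{split} with ranks $2,2,1,1$. A frame $e_1,\dots,e_6$ is \emph{adapted} if
\[
D_1=\<e_1,e_2\>,\quad D_2=\<e_3,e_4\>,\quad L_1=\<e_5\>,\quad L_2=\<e_6\>.
\]
Let $\omega^1,\dots,\omega^6$ be the dual coframe. For distinct $i,j\in\{1,2,3\}$, set
\[
\theta_i=\begin{pmatrix}\omega^{2i-1}\\ \omega^{2i}\end{pmatrix},\qquad
\Theta_i=\omega^{2i-1}\W\omega^{2i},\qquad
t_{ij}=-\theta_j([e_{2i-1},e_{2i}]).
\]
We identify the column $t_{ij}$ with the vector $t_{ij}^1e_{2j-1}+t_{ij}^2e_{2j}\in D_j$. \emph{The letters $i,j,k$, when used together, always denote a permutation of $1,2,3$.} With $Y_i=t_{ij}+t_{ik}$, we have
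\[
[e_{2i-1},e_{2i}]\equiv -Y_i \mod D_i .
\]

\begin{Def}
A splitting \eqref{split} is a \emph{B\"acklund splitting} if
\begin{enumerate}[\quad\rm(B1)]
\item $[D_1,D_2]\subset D_1+D_2$ and $[L_a,D_i]\subset L_a+D_i$ for $a,i\in\{1,2\}$;
\item at each point, the $2\times2$ matrix $(t_{13}\ \ t_{23})$ is invertible and has no zero entry.
\end{enumerate}
\end{Def}

\begin{Prop}[\cite{Cle02}; {\cite[Proposition 4.1]{Hu20}}]
Locally, rank-$1$ B\"acklund transformations with an ordering of their two characteristic systems are the same as B\"acklund splittings.
\end{Prop}

To compare with \cite{Hu20}, take $(\omega^1,\dots,\omega^6)$ to be $(\theta^1,\dots,\theta^4,\bar\theta^0,\theta^0)$ in the notation used there. The invariance conditions and congruences in that proposition amount to (B1), and the inequalities on $A_1,\dots,A_4$ amount to (B2). Up to sign, the remaining torsion of \cite{Cle02,Hu20} is
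\[
t_{31}=(B_1,B_2),\quad t_{21}=(C_1,C_2),\quad t_{32}=(B_3,B_4),\quad t_{12}=(C_3,C_4).
\]

\begin{Def}
A B\"acklund splitting is \emph{holonomic} if $Y_3=0$ everywhere, and \emph{nonholonomic} if $Y_3$ vanishes nowhere. It is \emph{generic} if, at each point, $t_{21},t_{31}$ are linearly independent and $t_{12},t_{32}$ are linearly independent.
\end{Def}

By the proof of \cite[Lemma 5.1]{Hu20}, this is Hu's notion of genericity.

\subsection{Generality}

A \emph{class} $\cC$ is a nonempty collection of B\"acklund splittings on open subsets of $\R^6$ that is closed under restriction and under diffeomorphisms. We describe a splitting by the quadruple $\Pi$ of $6\times 6$ matrices projecting onto its summands. Let $\cJ_n=\cJ_n(\cC)$ be the real Zariski closure of the set of $n$-jets at $0$ of members of $\cC$. The group $G_{n+1}$ of $(n+1)$-jets of diffeomorphisms fixing $0$ acts on $\cJ_n$.

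\begin{Def}
The \emph{number of moduli of order $n$} of $\cC$ is
\[
\mu_\cC(n)=\max_W\Big(\dim W-\max_{w\in W}\dim (G_{n+1}\cdot w)\Big),
\]
where $W$ runs over the irreducible components of $\cJ_n$. We say that $\cC$ \emph{depends on exactly $s$ functions of $d$ variables} if
\[
\mu_\cC(n)=s\,\frac{n^d}{d!}+O(n^{d-1}).
\]
\end{Def}

Thus $\mu_\cC(n)$ counts independent differential invariants of order at most $n$; see \cite{Kru19} for this way of counting. It agrees with Cartan's count. Indeed, if an involutive system has last nonzero character $s_d$, then the $n$-jets of its solutions form a space of dimension $s_dn^d/d!+O(n^{d-1})$. In these terms, Hu's bound for the generic class is $6n^3/3!+O(n^2)$.

By Lemma \ref{lower}(a) below, every orbit has dimension $\dim G_{n+1}-O(n^2)$. So for $d\ge3$ it makes no difference how orbits of smaller dimension are counted.

\section{Structure Equations}\label{sec:str}

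Condition (B1) gives $[D_i,D_k]\subset D_i+D_k$ for all $i\neq k$. Therefore, in an adapted coframe,
\begin{equation}\label{streq}
\ed\theta_j=-\gamma_j\W\theta_j+t_{ij}\Theta_i+t_{kj}\Theta_k .
\end{equation}
Here $\gamma_j$ is a $2\times2$ matrix of $1$-forms. We choose its coefficients to be constant linear combinations of the structure functions of the frame. Define
\[
\nabla t_{ij}=\ed t_{ij}+(\gamma_j-\tr\gamma_i)\,t_{ij},\qquad
\dv t_{ij}=(\nabla_{e_{2j-1}}t_{ij})^1+(\nabla_{e_{2j}}t_{ij})^2 .
\]
For a column $u$, write $\<u,\theta_j\>=u^1\omega^{2j}-u^2\omega^{2j-1}$.

\begin{Prop}\label{ident}
For each permutation $i,j,k$ of $1,2,3$,
\begin{equation}\label{id1}
\nabla t_{ij}+t_{kj}\<t_{ik},\theta_k\>\equiv0\mod\theta_i,\theta_j,
\end{equation}
and
\begin{equation}\label{id2}
\nabla_{Y_i}t_{kj}+(\dv t_{ik})\,t_{kj}=\nabla_{Y_k}t_{ij}+(\dv t_{ki})\,t_{ij}.
\end{equation}
\end{Prop}

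The proof is in Appendix \ref{app}. It uses only \eqref{streq} and $\ed^2=0$, so it is valid with coefficients in any differential field.

Take $(i,j,k)=(2,1,3)$ and $(1,2,3)$ in \eqref{id1}. Since $t_{23}$ and $t_{13}$ are nonzero, we recover an observation of Clelland \cite{Cle02}:
\begin{equation}\label{CB}
t_{21}=0\ \Longrightarrow\ t_{31}=0,\qquad t_{12}=0\ \Longrightarrow\ t_{32}=0,
\end{equation}
where vanishing means vanishing identically.

\begin{remark}
In Hu's normalized coframing, one component of \eqref{id2} with $j=1$ becomes, after his earlier relations are substituted, the formula for $P_{31}$ found by computer in \cite[Appendix A]{Hu20}. This is an independent check on \eqref{id2}.
\end{remark}

\section{The Exact Generality}\label{sec:gen}

\begin{theorem}\label{main}
For rank-$1$ B\"acklund transformations relating two hyperbolic Monge-Amp\`ere systems, the following hold.
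\begin{enumerate}[\rm(1)]
\item The class of generic transformations and the class of nonholonomic transformations each depend on exactly $2$ functions of $3$ variables:
\[
\mu(n)=2\,\frac{n^3}{3!}+O(n^2).
\]
\item The class of all transformations and the class of holonomic transformations each depend on exactly $2$ functions of $4$ variables:
\[
\mu(n)=2\,\frac{n^4}{4!}+O(n^3).
\]
\item Let $\cC$ be a class such that, at each point of each member and for each $j\in\{1,2,3\}$, the sections of $D_j$ and their iterated brackets span a space of dimension at least $6-q$. Then $\mu_\cC(n)=O(n^q)$. In particular, $\mu_\cC$ is bounded if $q=0$.
\end{enumerate}
\end{theorem}

This section proves the upper bounds. The lower bounds are proved in Section \ref{sec:ex}. We use two results from the literature.

\begin{quote}
\textbf{Ritt-Raudenbush theorem} \cite[Chapter III]{Kol73}. \emph{In a ring of differential polynomials over $\R$, with finitely many unknowns and finitely many commuting derivations, every proper radical differential ideal is a finite intersection of prime differential ideals.}

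\smallskip
\textbf{Gabber's theorem} \cite{Gab81}. \emph{Let $A$ be a positively filtered ring such that $\gr A$ is a commutative Noetherian $\mathbb Q$-algebra. Let $H$ be a positively filtered $A$-module such that $\gr H$ is finitely generated. Then the radical of $\Ann(\gr H)$ is closed under the Poisson bracket of $\gr A$.}
\end{quote}

\subsection{Linearization at a Generic Point}

Fix a class $\cC$. Let $\cR$ be the ring of real differential polynomials in the entries of $\Pi$, with derivations $\partial_1,\dots,\partial_6$. Let $\cR_n$ be the subring of those of order at most $n$. The elements of $\cR$ that vanish identically on all members of $\cC$ form a radical differential ideal $I$. Since $\cC$ is invariant under translations, $I\cap\cR_n$ is the ideal of $\cJ_n$.

Write $I$ as an irredundant finite intersection of prime differential ideals, which we call its \emph{components}. For large $n$, their intersections with $\cR_n$ are the ideals of the irreducible components of $\cJ_n$. Fix one component $P$, and let $W_n\subset\cJ_n$ be the variety of $P\cap\cR_n$.

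\begin{lemma}\label{comp}
Every derivation of $\cR$ that preserves $I$ preserves $P$. Moreover, there is a point of a member of $\cC$ at which all elements of $P$ vanish.
\end{lemma}

\begin{proof}
Choose $g\notin P$ lying in all the other components, so that $gP\subset I$. If $\Delta$ preserves $I$ and $f\in P$, then $g\Delta f=\Delta(gf)-f\Delta g\in P$. Hence $\Delta f\in P$. Since $g\notin I$, it is nonzero at some point of some member, and $P$ vanishes there.
\end{proof}

Let $K$ be the fraction field of $\cR/P$, and let $K_n$ be the subfield generated by $\cR_n$. The space $T=\bigoplus K\partial_r$ has a Lie bracket, and $\Pi$ splits it as in \eqref{split}. Condition (B1) is a system of identities, so it holds over $K$.

A matrix of differential polynomials has rank over $K$ at least equal to its rank at the point given by Lemma \ref{comp}. Apply this to matrices built from the projections of the $\partial_r$ to the summands and from their brackets. It follows that (B2) holds over $K$, and that $Y_3\ne0$ over $K$ if the members of $\cC$ are nonholonomic. Let $D_j^\infty$ be the smallest $K$-subspace of $T$ that contains $D_j$ and is closed under the bracket. In the same way, the hypothesis of part (3) gives $\dim_K D_j^\infty\ge6-q$.

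Choose an adapted frame of $T$ with coefficients in $K_0$. Its structure functions, and hence the $t_{ij}$ and the coefficients of the $\gamma_j$, lie in $K_1$.

Let $\delta:K\to\Omega$ be the universal derivation of $K$ over $\R$. Thus $\Omega$ is the space of K\"ahler differentials, and $\delta f$ may be thought of as the linearization of $f$. As in \cite{Joh69}, the rule
\[
\partial_r(f\,\delta g)=(\partial_rf)\,\delta g+f\,\delta(\partial_rg)
\]
makes $\Omega$ a left module over the ring $\cD=K[\partial_1,\dots,\partial_6]$ of differential operators. Filter $\cD$ by order, and filter $\Omega$ by the $K$-spans $\Omega_n$ of $\delta K_n$. Then $\Omega_n=\cD_n\Omega_0$. Since the characteristic is zero,
\[
\dim_K\Omega_n=\operatorname{trdeg}_\R K_n=\dim W_n .
\]

Next we account for diffeomorphisms. Let $V=\sum V^r\partial_r$ be a vector field. The derivative of $f\in\cR_n$ in the direction $\mathcal L_V\Pi$ has the form
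\[
\sum_{r}\sum_{|\alpha|\le n+1}\Delta_r^\alpha(f)\,\partial^\alpha V^r ,
\]
where the $\Delta^\alpha_r$ are derivations of $\cR$. They preserve $I$, because $\cC$ is invariant under local flows. By Lemma \ref{comp} they preserve $P$. Regard $V^1,\dots,V^6$ as a basis of the free module $\cD^6$. Sending $\delta f$ to the displayed expression then defines a map
\[
\rho:\Omega\to\cD^6 .
\]
This map is $\cD$-linear, since variation commutes with $\partial_r$, and it raises the order by at most one. Put
\[
H=\ker\rho,\qquad H_n=H\cap\Omega_n .
\]

\begin{lemma}\label{count}
We have
\[
\dim_KH_n\le\dim W_n-\max_{w\in W_n}\dim(G_{n+1}\cdot w)\le\dim_KH_n+6 .
\]
\end{lemma}

\begin{proof}
The dimension of $\rho(\Omega_n)$ is the rank over $K$ of the matrix $(\Delta_r^\alpha(f))$, where $f$ runs over the generators of $\cR_n$. The derivations $\Delta_r^\alpha$ with $1\le|\alpha|\le n+1$ span the infinitesimal action of $G_{n+1}$. So the corresponding submatrix has rank equal to the maximal orbit dimension on $W_n$. Only the six derivations with $\alpha=0$ have been omitted.
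\end{proof}

There are finitely many components $P$. It therefore suffices to bound the growth of $\dim_K H_n$ for each one.

\subsection{The Symbol Relations}

The graded ring $S=\gr\cD$ is the polynomial ring $K[e_1,\dots,e_6]$, with $S_1=T$. The $S$-module $\gr\Omega$ is generated by $\Omega_0$. It contains the submodules
\[
\gr H\subset\cZ:=\ker(\gr\rho),
\]
which are finitely generated because $S$ is Noetherian. For $f\in K_n$, let $\sigma_n(f)$ be the class of $\delta f$ in $\gr_n\Omega$. Define
\[
\psi_{ij}=\sigma_1(t_{ij}),\qquad \chi_{ij}=e_{2j-1}\psi_{ij}^1+e_{2j}\psi_{ij}^2 .
\]

\begin{lemma}\label{symb}
The module $\cZ$ is generated by the entries of the six columns $\psi_{ij}$. These satisfy
\begin{gather}
D_k\,\psi_{ij}=0,\label{R1}\\
e_6\psi^1_{i3}=e_5\psi^2_{i3}=0\qquad(i=1,2),\label{R2}\\
Y_i\psi_{kj}+\chi_{ik}t_{kj}=Y_k\psi_{ij}+\chi_{ki}t_{ij}.\label{R3}
\end{gather}
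In \eqref{R3}, the $Y$'s are elements of $S_1$ and the $t$'s are columns of scalars.
\end{lemma}

\begin{proof}
Put $\varphi^a_b=\omega^a(\delta e_b)\in\Omega_0$, where $\delta$ is applied to the coefficients of $e_b$. Write $a\not\sim b$ if $e_a$ and $e_b$ lie in different summands. The variation of $\Pi$ is determined by the $\varphi^a_b$ with $a\not\sim b$, so these span $\Omega_0$. For $a\not\sim b$ we have $\rho(\varphi^a_b)=\omega^a([V,e_b])$. Therefore
\[
(\gr\rho)(\varphi^a_b)=-e_b\,\omega^a(V).
\]
The elements $\omega^a(V)$ form a basis of $S^6$, and the syzygies among distinct variables $e_b$ are generated by the Koszul ones. Hence $\cZ$ is generated by the elements
\[
\psi^a_{bc}=e_b\varphi^a_c-e_c\varphi^a_b\qquad(a\not\sim b,\ a\not\sim c).
\]

Linearizing the formula for a Lie bracket gives $\psi^a_{bc}=\sigma_1\big(\omega^a([e_b,e_c])\big)$. By (B1), this vanishes unless $\{b,c\}=\{2i-1,2i\}$ for some $i$. In that case it is, up to sign, an entry of some $\psi_{ij}$. This proves the first assertion.

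Now let $\{b,c\}=\{2i-1,2i\}$, and let $d\notin\{b,c\}$ satisfy $a\not\sim d$. In the identity
\[
e_d\psi^a_{bc}+e_b\psi^a_{cd}+e_c\psi^a_{db}=0
\]
the last two terms vanish. Thus $e_d\psi^a_{bc}=0$, which gives \eqref{R1} and \eqref{R2}.

Finally, let $Y\in T$ have coefficients in $K_1$. Then $\nabla_Yt_{ij}-Y(t_{ij})$ has entries in $K_1$, and $\delta(Y(t_{ij}))\equiv Y\cdot\delta t_{ij}$ modulo $\Omega_1$. Hence
\[
\sigma_2(\nabla_Yt_{ij})=Y\psi_{ij},\qquad \sigma_2(\dv t_{ij})=\chi_{ij}.
\]
Applying $\sigma_2$ to \eqref{id2} gives \eqref{R3}.
\end{proof}

\begin{lemma}\label{loc}
Let $\fp\subset S$ be a prime ideal.
\begin{enumerate}[\rm(a)]
\item If $\fp$ contains none of $D_1,D_2,D_3$, then $\cZ_\fp=0$.
\item Suppose that $\fp$ contains $D_j$ but neither $D_i$ nor $D_k$. Then $\cZ_\fp$ is generated by the entries of $\psi_{ik}$ and $\psi_{ki}$, and it is annihilated by $D_j$. In $\cZ_\fp$,
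\begin{equation}\label{R4}
\chi_{ik}t_{kj}=\chi_{ki}t_{ij}.
\end{equation}
\item In case {\rm(b)} with $j=3$, each of $\psi_{12}$ and $\psi_{21}$ generates a cyclic submodule of $\cZ_\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D_k\not\subset\fp$, then \eqref{R1} gives $\psi_{ij}=\psi_{ji}=0$ in $\cZ_\fp$. This proves (a) and, with \eqref{R3}, also (b).

For $j=3$, the columns $t_{13},t_{23}$ are independent by (B2). So \eqref{R4} gives
\[
e_3\psi_{12}^1+e_4\psi_{12}^2=0,\qquad e_1\psi_{21}^1+e_2\psi_{21}^2=0 .
\]
In each relation at least one coefficient is a unit of $S_\fp$. This proves (c).
\end{proof}

The Poisson bracket on $S$ is a biderivation, and on $S_1=T$ it is the Lie bracket. This lets us pass from $D_j$ to $D_j^\infty$.

\begin{lemma}\label{poisson}
Every minimal prime of the support of $\gr H$ contains $D_j^\infty$ for some $j$. Moreover, if $\fp$ is as in Lemma \ref{loc}{\rm(b)}, then $D_j^\infty$ annihilates $(\gr H)_\fp$.
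\end{lemma}

\begin{proof}
Let $\fa$ be an ideal closed under the Poisson bracket, and put
\[
\fa^\fp=\{f\in S: hf\in\fa\text{ for some }h\notin\fp\}.
\]
The formula
\[
\{hf,hf'\}=h^2\{f,f'\}+hf\{h,f'\}+hf'\{f,h\}
\]
shows that $\fa^\fp$ is also closed under the bracket. Hence, if $\fa^\fp$ contains $D_j$, it contains $D_j^\infty$.

For the first assertion, let $\fa$ be the radical of $\Ann(\gr H)$, which is closed under the bracket by Gabber's theorem. If $\fp$ is minimal over $\fa$, then $\fa^\fp=\fp$. By Lemma \ref{loc}(a), $\fp$ contains some $D_j$.

For the second, let $\fa=\Ann(\gr H)$ itself. Suppose that operators $Q,Q'$ of orders $m,m'$ have symbols in $\fa$. They map $H_n$ into $H_{n+m-1}$ and $H_{n+m'-1}$ respectively, for all $n$. So $[Q,Q']$ maps $H_n$ into $H_{n+m+m'-2}$, and its symbol of order $m+m'-1$ lies in $\fa$. Thus $\fa$ is closed under the bracket. Now $\fa^\fp$ consists of the elements of $S$ that annihilate $(\gr H)_\fp$, and it contains $D_j$ by Lemma \ref{loc}(b).
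\end{proof}

\subsection{Proof of the Upper Bounds}

Recall the following facts about Hilbert polynomials. If the support of $\gr H$ has dimension at most $d$, then $\dim_KH_n=O(n^d)$. Suppose in addition that $d\ge1$ and that every prime of dimension $d$ in the support is generated by linear forms. Then
\begin{equation}\label{hilb}
\dim_KH_n=\Big(\sum_{\dim S/\fp=d}\operatorname{length}\,(\gr H)_\fp\Big)\frac{n^d}{d!}+O(n^{d-1}).
\end{equation}

\medskip
\noindent\textbf{Step 1: the dimension.} By Lemma \ref{poisson}, the support of $\gr H$ has dimension at most $6-\min_j\dim D_j^\infty$. Together with Lemma \ref{count}, this proves part (3) of the theorem.

\medskip
\noindent\textbf{Step 2: the case $Y_3=0$ over $K$.} By (B2), $Y_1$ and $Y_2$ are nonzero, so $D_1^\infty$ and $D_2^\infty$ have dimension at least $3$. Thus the support has dimension at most $4$, and its only possible prime of dimension $4$ is $\fp=(D_3)$. By Lemma \ref{loc}(b),(c), $\cZ_\fp$ is annihilated by $\fp$ and is generated by two elements. Hence $(\gr H)_\fp$ has length at most $2$, and
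\[
\dim_KH_n\le2\,\frac{n^4}{4!}+O(n^3).
\]

\medskip
\noindent\textbf{Step 3: the case $Y_3\ne0$ over $K$.} Now each space
\[
E_j=D_j+KY_j\subset D_j^\infty
\]
has dimension $3$. Call $E_j$ \emph{integrable} if $E_j=D_j^\infty$. The support has dimension at most $3$, and its only possible primes of dimension $3$ are the ideals $\fp_j=(E_j)$ with $E_j$ integrable. Let $m_j$ be the length of $(\gr H)_{\fp_j}$ if $E_j$ is integrable, and let $m_j=0$ otherwise. We claim that
\begin{equation}\label{claim}
m_1+m_2+m_3\le2 .
\end{equation}

Suppose that $E_j$ is integrable. For dimension reasons it contains neither $D_i$ nor $D_k$, so Lemma \ref{loc}(b) applies to $\fp_j$. By Lemma \ref{poisson}, $(\gr H)_{\fp_j}$ is annihilated by $\fp_j$. Its length $m_j$ is therefore its minimal number of generators. It is a submodule of $\cZ_{\fp_j}$, which is a module over the discrete valuation ring $S_{\fp_j}/(D_j)$. Over such a ring, a submodule needs no more generators than the whole module. Consequently,
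\begin{equation}\label{gens}
m_j\le\text{the minimal number of generators of }\cZ_{\fp_j}.
\end{equation}

Lemma \ref{loc}(c) now gives $m_3\le2$. It gives $m_3\le1$ if $t_{12}=0$ or $t_{21}=0$, since the corresponding $\psi$ is then zero.

We turn to $m_1$, assuming $E_1$ integrable. Both entries of $t_{13}$ are nonzero, so $E_1$ meets each of $D_2$, $L_1$, $L_2$ only in $0$. In particular, $e_5$ and $e_6$ are units at $\fp_1$, and \eqref{R2} gives $\psi_{23}=0$ there. Thus $\cZ_{\fp_1}$ is generated by $\psi_{32}^1$ and $\psi_{32}^2$. It follows that $m_1\le2$, and that $m_1=0$ if $t_{32}=0$. There are two further sources of relations.

\begin{enumerate}[(i)]
\item \emph{Suppose that $t_{21}\ne0$.} With $(i,j,k)=(3,1,2)$, equation \eqref{R4} reads $\chi_{32}t_{21}=\chi_{23}t_{31}=0$. Hence, in $\cZ_{\fp_1}$,
\begin{equation}\label{Ri}
e_3\psi_{32}^1+e_4\psi_{32}^2=0 .
\end{equation}

\item \emph{Suppose that $E_3$ is integrable and $t_{32}\neq0$.} By \eqref{streq},
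\[
\theta_2([e_5,Y_3])=e_5(t_{32})+\gamma_2(e_5)t_{32}.
\]
Since $[e_5,Y_3]\in E_3$, this column is a multiple of $t_{32}$. So
\[
\det\big(t_{32},\,e_5(t_{32})+\gamma_2(e_5)t_{32}\big)=0 .
\]
Applying $\sigma_2$ and dividing by the unit $e_5$, we obtain in $\cZ_{\fp_1}$
\begin{equation}\label{Rii}
-t_{32}^2\psi_{32}^1+t_{32}^1\psi_{32}^2=0 .
\end{equation}
\end{enumerate}

Each of \eqref{Ri} and \eqref{Rii} has a unit coefficient, so either one gives $m_1\le1$. The determinant of the pair is $t_{32}^1e_3+t_{32}^2e_4$. This is a nonzero element of $D_2$, hence a unit at $\fp_1$. So the two relations together give $m_1=0$. All of these bounds are trivially true if $E_1$ is not integrable. The same statements hold for $m_2$, with the indices $1$ and $2$ exchanged.

We can now prove \eqref{claim}.

Suppose first that $t_{12}$ and $t_{21}$ are both nonzero. If $E_3$ is not integrable, then $m_3=0$, and $m_1,m_2\le1$ by (i). If $E_3$ is integrable, then $m_3\le 2$. In that case $m_1=0$, either because $t_{32}=0$ or by (i) and (ii) together. Likewise $m_2=0$.

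Suppose next that $t_{21}=0$. By \eqref{CB}, $t_{31}=0$. Hence $m_2=0$, and $t_{32}=Y_3\ne0$. If $E_3$ is not integrable, then $m_3=0$ and $m_1\le2$. If $E_3$ is integrable, then $m_3\le1$, and $m_1\le1$ by (ii). The case $t_{12}=0$ is symmetric.

This proves \eqref{claim}. By \eqref{hilb},
\[
\dim_KH_n\le2\,\frac{n^3}{3!}+O(n^2).
\]

Every component of a class of nonholonomic transformations falls under Step 3. Every component of an arbitrary class falls under Step 2 or Step 3. By Lemma \ref{count}, the upper bounds in parts (1) and (2) follow. \qed

\section{Examples of Maximal Generality}\label{sec:ex}

To show that the bounds are attained, we must check that the arbitrary functions in a family cannot be absorbed by diffeomorphisms.

Let $\Pi$ be a splitting near $0\in\R^6$. Choose linear coordinates whose coordinate frame is adapted at $0$, and an adapted frame that agrees with it there. An infinitesimal variation of $\Pi$ is given by functions $\varphi^a_b$ with $a\not\sim b$, as in Lemma \ref{symb}. We say that it \emph{has order $l$} if its Taylor series has no terms of degree less than $l$. Its terms of degree $l$ then form its \emph{leading part}. Its \emph{curl} is the array of polynomials
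\[
\partial_b\varphi^a_c-\partial_c\varphi^a_b\qquad(a\not\sim b,\ a\not\sim c)
\]
computed from the leading part.

\begin{lemma}\label{lower}\
\begin{enumerate}[\rm(a)]
\item Every $G_{n+1}$-orbit of $n$-jets of splittings has dimension at least $\dim G_{n+1}-\sum_{l=0}^n(4l+10)$.
\item Suppose that $\cC$ contains a smooth family of splittings near $0$, parametrized by a neighborhood of the origin in a finite-dimensional vector space $U_1\oplus\dots\oplus U_n$. Suppose that the variations in the directions of $U_l$ have order $l$, and that their curls span a space of dimension $\kappa_l$. Then
\[
\mu_\cC(n)\ge\sum_{l=1}^n\kappa_l-\sum_{l=0}^n(4l+10).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A vector field $V$ with homogeneous coefficients of degree $l+1$ produces a variation of order $l$. Its leading part is $\varphi^a_b=-\partial_bV^a$, whose curl is zero. This leading part vanishes exactly when each $V^a$ depends only on the coordinates of its own summand. Such $V$ form a space of dimension $4(l+2)+2$. Filtering variations by their order and summing over $0\le l\le n$ proves (a).

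For (b), consider the smooth map from $G_{n+1}$ times the parameter domain to $\cJ_n$ that applies a group element to the $n$-jet of a member of the family. In degree $l$, the family supplies $\kappa_l$ leading parts with independent curls. These are independent of the leading parts supplied by vector fields. So, at the identity and the origin, the map has rank at least
\[
\dim G_{n+1}-\sum_{l=0}^n(4l+10)+\sum_{l=1}^n\kappa_l .
\]
This rank is at most $\dim\cJ_n$, and $\mu_\cC(n)\ge\dim\cJ_n-\dim G_{n+1}$.
\end{proof}

Both families below are instances of the symmetry-reduction construction of Anderson and Fels \cite[Theorem A]{AF15}. B\"acklund transformations of the wave equation were also studied in \cite{Zvy91,CI09}. We make no claim that the constructions are new. What we need is the count of their moduli, and the fact that the first family is generic.

\subsection{A Generic Family}

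On $\R^3\times\R^3$, with coordinates $(x,u,p;y,v,q)$, put
\[
e_1=\partial_x+p\,\partial_u,\quad e_2=\partial_p,\quad e_3=\partial_y+q\,\partial_v,\quad e_4=\partial_q .
\]
Then $D_1$ and $D_2$ are the contact distributions of the two factors. A function $f(x,u,p)$ generates the contact vector field
\[
X_f=-f_p\,\partial_x+(f-pf_p)\,\partial_u+(f_x+pf_u)\,\partial_p .
\]
Similarly, $g(y,v,q)$ generates a contact vector field $X_g$ on the second factor. Set
\[
e_5=\partial_u+\partial_v,\qquad e_6=X_f+X_g .
\]
We have $[D_1,D_2]\subset D_1+D_2$, and $e_5,e_6$ preserve both $D_1$ and $D_2$. So (B1) holds wherever $e_1,\dots,e_6$ is a frame.

Take $f_0=1+p+xu$ and $g_0=-1+q+yv$. At the origin, $e_6=\partial_u-\partial_v-\partial_x-\partial_y$, so we do have a frame. At the origin we also find
\begin{align*}
-[e_1,e_2]&=\partial_u=\tfrac12(e_1+e_3+e_5+e_6),\\
-[e_3,e_4]&=\partial_v=\tfrac12(-e_1-e_3+e_5-e_6),\\
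-[e_5,e_6]&=-e_2-e_4 .
\end{align*}
Therefore, writing columns as rows,
\begin{gather*}
t_{13}=(\tfrac12,\tfrac12),\qquad t_{23}=(\tfrac12,-\tfrac12),\\
t_{12}=(\tfrac12,0),\qquad t_{21}=(-\tfrac12,0),\qquad t_{31}=t_{32}=(0,-1).
\end{gather*}
Thus (B2) and genericity hold near the origin, and they persist under small perturbations of $f_0$ and $g_0$. This is the example from the Introduction: the quotient by $e_5$ is the wave equation for $z=u-v$.

Let $U_l$ be the space of pairs $h(x,u,p)$, $h'(y,v,q)$ of homogeneous polynomials of degree $l+1$. Perturb $(f_0,g_0)$ by adding such pairs. The variation in the direction $(h,h')$ has order $l$, and its leading part is
\[
(\varphi^1_6,\varphi^2_6,\varphi^3_6,\varphi^4_6)=(-h_p,\ h_x,\ -h'_q,\ h'_y),
\]
with all other entries zero. The coordinate field $\partial_5$ is $\partial_u+\partial_v$. So the curl has among its entries
\[
-h_{pu},\quad h_{xu},\quad -h'_{qv},\quad h'_{yv}.
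\]
The conditions $h_{pu}=h_{xu}=0$ say that $h$ is a multiple of $u^{l+1}$ plus a polynomial in $x,p$. Such $h$ form a space of dimension $l+3$, and similarly for $h'$. Hence
\[
\kappa_l\ge2\left(\binom{l+3}{2}-(l+3)\right)=l(l+3).
\]
By Lemma \ref{lower}, $\mu(n)\ge n^3/3-O(n^2)$ for the generic class, and also for the nonholonomic class. This completes the proof of Theorem \ref{main}(1). \qed

\subsection{A Holonomic Family}

On $\R^4\times\R^2$, with coordinates $(x^1,\dots,x^4;z_+,z_-)$, let
\[
\beta_1=x^1\ed x^2+h\,\ed x^4,\qquad \beta_2=x^3\ed x^4+h'\,\ed x^2,
\]
where $h,h'$ are small functions of $x^1,\dots,x^4$. Put
\[
\vartheta_\pm=\ed z_\pm-(\beta_1\pm\beta_2).
\]
The pencil spanned by $\ed\beta_1$ and $\ed\beta_2$ contains a decomposable form near $\ed x^3\W\ed x^4$ and another near $\ed x^1\W\ed x^2$. Let $D_1$ and $D_2$ be the lifts of their respective kernels to $\{\vartheta_+=\vartheta_-=0\}$. Let $L_1,L_2$ be spanned by $\partial_{z_+},\partial_{z_-}$.

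Every form in the pencil vanishes on $D_1\times D_2$, and $\partial_{z_\pm}$ preserve $D_1$ and $D_2$. This gives (B1). Condition (B2) is clear for $h=h'=0$, and it is open. The splitting is holonomic.

Let $U_l$ be the space of pairs $(h,h')$ of homogeneous polynomials of degree $l+1$, and let subscripts denote partial derivatives. If $h'=0$, the two decomposable forms are $\ed x^3\W\ed x^4$ and
\[
\ed\beta_1-h_3\,\ed\beta_2=(\ed x^1-h_2\,\ed x^4)\W(\ed x^2+h_1\,\ed x^4).
\]
So the variation in the direction $(h,0)$ has order $l$, with leading part $\varphi^1_4=h_2$, $\varphi^2_4=-h_1$. The vertical components of the lifts change only in degree $l+1$ and higher. Symmetrically, the direction $(0,h')$ gives $\varphi^3_2=h'_4$, $\varphi^4_2=-h'_3$. The curl therefore has among its entries
\[
h_{23},\quad -h_{13},\quad h'_{14},\quad -h'_{13}.
\]

If $h_{13}=h_{23}=0$, then $h$ is a polynomial in $x^1,x^2,x^4$ plus a polynomial in $x^3,x^4$. Such $h$ form a space of dimension $O(l^2)$, and similarly for $h'$. Hence
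\[
\kappa_l\ge2\binom{l+4}{3}-O(l^2).
\]
By Lemma \ref{lower}, $\mu(n)\ge n^4/12-O(n^3)$ for the holonomic class, and also for the class of all transformations. This completes the proof of Theorem \ref{main}. \qed

\subsection{Equations without B\"acklund Transformations}

Consider the equations
\begin{equation}\label{MA}
z_{xx}z_{yy}-z_{xy}^2+a_1z_{xx}+2a_2z_{xy}+a_3z_{yy}+a_4=0,
\end{equation}
where the $a_r$ are functions of $(x,y,z,z_x,z_y)\in\R^5$ with $a_4-a_1a_3+a_2^2>0$. The $n$-jets at $0$ of their coefficients form an open set $\cE_n$ in a vector space of dimension $4\binom{n+5}{5}$.

\begin{corollary}\label{cor}
For large $n$, there is a nonzero polynomial on $\cE_n$ that vanishes on every equation \eqref{MA} which, near $0$, is related to a hyperbolic Monge-Amp\`ere system by a rank-$1$ B\"acklund transformation.
\end{corollary}

\begin{proof}
An element $\varepsilon\in\cE_n$ determines the $n$-jets of two characteristic plane fields $C_1,C_2$ on $\R^5$, and it is determined by them. Let $\cC$ be the class of all B\"acklund splittings. Define $\Gamma\subset\cJ_n\times\cE_n$ to be the set of pairs $(w,\varepsilon)$ with the following property: some element of $G_{n+1}$ carries the $n$-jets of $L_1$, $L_1+D_1$, $L_1+D_2$ given by $w$ to the $n$-jets of the preimages of $0$, $C_1$, $C_2$ under the projection $\R^6\to\R^5$. The set $\Gamma$ is semialgebraic. Its image $\Gamma'\subset\cE_n$ contains the jets of all the equations in question.

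Each fiber of $\Gamma\to\Gamma'$ is a union of $G_{n+1}$-orbits. By Lemma \ref{lower}(a), its dimension is at least $\dim G_{n+1}-O(n^2)$.

Suppose that $(w,\varepsilon)$ and $(w,\varepsilon')$ both lie in $\Gamma$. Then the two triples of preimages are related by an element of $G_{n+1}$ that preserves the $n$-jet of the vertical line field. This element descends to an $(n+1)$-jet of a diffeomorphism of $\R^5$. The latter carries $\varepsilon$ to $\varepsilon'$, and it preserves the $n$-jet of the contact distribution $C_1+C_2$. By Darboux's theorem, the $n$-jets of contact distributions form one open orbit among the $n$-jets of hyperplane fields. The stabilizer therefore has dimension
\[
5\binom{n+6}{5}-5-4\binom{n+5}{5}=\frac{n^5}{5!}+O(n^4).
\]
This number bounds the dimension of the fibers of $\Gamma\to\cJ_n$.

By Theorem \ref{main}(2), $\dim\cJ_n\le\dim G_{n+1}+O(n^4)$. Comparing the two projections of $\Gamma$, we obtain
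\[
\dim\Gamma'\le\frac{n^5}{5!}+O(n^4).
\]
For large $n$ this is less than $\dim\cE_n$, so $\Gamma'$ lies in a proper algebraic subset.
\end{proof}

\section{Concluding Remarks}

\subsection{Where the Arbitrary Functions Lie}

The proof shows that a generic family can involve functions of three variables only if one of $E_1,E_2,E_3$ is integrable. It can involve two such functions only if $E_3$ is integrable, or if $E_1$ and $E_2$ both are. The generic family of Section \ref{sec:ex} is of the second kind. We have not classified the extremal families of the first kind.

\subsection{The Bracket Generating Case}

B\"acklund's original transformation satisfies the hypothesis of Theorem \ref{main}(3) with $q=0$. There $N$ is locally the Euclidean group, and each $D_j$ generates a subalgebra of $\mathfrak{so}(3)\ltimes\R^3$. The plane $D_3$ is spanned by rotations about two skew lines, and these generate the whole algebra. The characteristic plane fields of the equation for constant negative curvature are bracket generating \cite[Section 2]{HuII}. So $D_1$ and $D_2$ each generate a subalgebra of dimension at least $5$, and the only such subalgebra is the whole algebra.

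Thus the class with $q=0$ is nonempty and has a bounded number of moduli, which makes it a natural target for a complete classification. Our argument gives no explicit value for this bound. We also do not know whether the exponents $q=1$ and $q=2$ in part (3) are attained.

\subsection{Explicit Obstructions}

Corollary \ref{cor} does not give the order of the obstruction. It would be interesting to express one in terms of Monge-Amp\`ere invariants, as is done for some special transformations in \cite{HuII}.

\appendix

\section{Calculations in Proposition \ref{ident}}\label{app}

From \eqref{streq} we obtain
\[
\ed\Theta_i=-\tr\gamma_i\W\Theta_i+\<t_{ji},\theta_i\>\W\Theta_j+\<t_{ki},\theta_i\>\W\Theta_k .
\]
Put $F_j=\ed\gamma_j+\gamma_j\W\gamma_j$. Differentiating \eqref{streq} gives
\begin{equation}\label{dd}
\begin{split}
F_j\W\theta_j={}&\nabla t_{ij}\W\Theta_i+t_{ij}\big(\<t_{ji},\theta_i\>\W\Theta_j+\<t_{ki},\theta_i\>\W\Theta_k\big)\\
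&+\nabla t_{kj}\W\Theta_k+t_{kj}\big(\<t_{jk},\theta_k\>\W\Theta_j+\<t_{ik},\theta_k\>\W\Theta_i\big).
\end{split}
\end{equation}
The terms of type $\theta_k\W\Theta_i$ in \eqref{dd} give \eqref{id1}.

Now write $w=e_{2k-1}$ and $w'=e_{2k}$. The terms of type $\theta_j\W\Theta_k$ in \eqref{dd} give
\[
F_j(w,w')\,u=\nabla_ut_{kj}\qquad\text{for all }u\in D_j .
\]
We use this with $u=t_{ij}$. We also take its trace, with $i$ in place of $j$. The results are
\begin{equation}\label{curv}
F_j(w,w')\,t_{ij}=\nabla_{t_{ij}}t_{kj},\qquad \tr F_i(w,w')=\dv t_{ki}.
\end{equation}

Consider the column of $1$-forms
\[
\eta=\nabla t_{ij}+t_{kj}\<t_{ik},\theta_k\>,
\]
and put $\Xi=\ed\eta+(\gamma_j-\tr\gamma_i)\W\eta$. We evaluate $\Xi(w,w')$ in two ways.

First, $\eta$ vanishes on $D_k$ by \eqref{id1}, and $\theta_k(Y_k)=0$. Hence
\begin{equation}\label{first}
\Xi(w,w')=-\eta([w,w'])=\eta(Y_k)=\nabla_{Y_k}t_{ij}.
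\end{equation}

Second, we differentiate the definition of $\eta$. Extend the skew pairing $\<\ ,\ \>$ to columns of forms by the wedge product. Then
\[
\<\gamma_ku,\theta_k\>+\<u,\gamma_k\W\theta_k\>=\tr\gamma_k\W\<u,\theta_k\>
\]
for every column $u$ of functions. Using this and \eqref{streq}, we find
\[
\Xi\equiv(F_j-\tr F_i)\,t_{ij}+\nabla t_{kj}\W\<t_{ik},\theta_k\>+t_{kj}\<\nabla t_{ik},\theta_k\>\mod\Theta_i,\Theta_j .
\]
For any $1$-form $\alpha$ and any $u\in D_k$, we have $(\alpha\W\<u,\theta_k\>)(w,w')=\alpha(u)$. Also, $\<\nabla t_{ik},\theta_k\>(w,w')=\dv t_{ik}$. With \eqref{curv}, this yields
\begin{equation}\label{second}
\Xi(w,w')=\nabla_{t_{ij}}t_{kj}-(\dv t_{ki})\,t_{ij}+\nabla_{t_{ik}}t_{kj}+(\dv t_{ik})\,t_{kj}.
\end{equation}
Since $Y_i=t_{ij}+t_{ik}$, equating \eqref{first} and \eqref{second} gives \eqref{id2}. \qed

\begin{thebibliography}{GQS70}

\bibitem[AF15]{AF15}
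I.~M. Anderson and M.~E. Fels, \emph{B\"acklund transformations for Darboux integrable differential systems}, Selecta Math. (N.S.) \textbf{21} (2015), 379--448.

\bibitem[Cle02]{Cle02}
J.~N. Clelland, \emph{Homogeneous B\"acklund transformations of hyperbolic Monge-Amp\`ere systems}, Asian J. Math. \textbf{6} (2002), 433--480.

\bibitem[CI09]{CI09}
J.~N. Clelland and T.~A. Ivey, \emph{B\"acklund transformations and Darboux integrability for nonlinear wave equations}, Asian J. Math. \textbf{13} (2009), 15--64.

\bibitem[CI18]{CI18}
J.~N. Clelland and T.~A. Ivey, \emph{Geometric characterization and classification of B\"acklund transformations of sine-Gordon type}, arXiv:1311.4016v2 (2018).

\bibitem[Gab81]{Gab81}
O.~Gabber, \emph{The integrability of the characteristic variety}, Amer. J. Math. \textbf{103} (1981), 445--468.

\bibitem[Gou25]{Gou25}
\'E.~Goursat, \emph{Le probl\`eme de B\"acklund}, M\'emorial des Sciences Math\'ematiques, fasc.~6, Gauthier-Villars, Paris, 1925.

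\bibitem[GQS70]{GQS70}
V.~Guillemin, D.~Quillen and S.~Sternberg, \emph{The integrability of characteristics}, Comm. Pure Appl. Math. \textbf{23} (1970), 39--77.

\bibitem[Hu19]{HuII}
Y.~Hu, \emph{Geometry of B\"acklund transformations II: Monge-Amp\`ere invariants}, arXiv:1904.02827 (2019).

\bibitem[Hu20a]{Hu20}
Y.~Hu, \emph{Geometry of B\"acklund transformations I: Generality}, Trans. Amer. Math. Soc. \textbf{373} (2020), 1181--1210; arXiv:1902.04658.

\bibitem[Hu20b]{HuR2}
Y.~Hu, \emph{Rank 2 B\"acklund transformations of hyperbolic Monge-Amp\`ere systems}, arXiv:2010.02078 (2020).

\bibitem[Joh69]{Joh69}
J.~Johnson, \emph{K\"ahler differentials and differential algebra}, Ann. of Math. (2) \textbf{89} (1969), 92--98.

\bibitem[Kol73]{Kol73}
E.~R. Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, New York, 1973.

\bibitem[Kru19]{Kru19}
B.~Kruglikov, \emph{Poincar\'e function for moduli of differential-geometric structures}, Mosc. Math. J. \textbf{19} (2019), 761--788.

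\bibitem[Zvy91]{Zvy91}
M.~Yu. Zvyagin, \emph{Second order equations reducible to $z_{xy}=0$ by a B\"acklund transformation}, Soviet Math. Dokl. \textbf{43} (1991), 30--34.

\end{thebibliography}

\end{document}
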